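\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ve}{{\mathbf e}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{problem}[definition]{Problem}

\begin{document}
\title[Subset selection for real matrices of bounded width]
{Optimal Subset Selection for Real Matrices of Bounded Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goreinov, Tyrtyshnikov, and Zamarashkin conjectured that every real $n\times m$ matrix with orthonormal rows has an $n\times n$ sub-matrix whose inverse has spectral norm at most $\sqrt m$. The classical bound is $\sqrt{n(m-n)+1}$, and over the complex numbers even the order $\sqrt m$ is false. We prove the bound $O_w(\sqrt m)$, uniformly in $n$, for all real matrices that can be assembled by direct sums and $2$-sums from arbitrary pieces of rank or corank at most $w$. Thus gluing real matrices of bounded rank, to any depth and with any scalings, cannot refute the conjectured order. If every piece of rank and corank at least three lies above $o(m)$ columns, we obtain the sharp bound $(1+o(1))\sqrt m$. The proof rests on a length--width inequality derived from the Borsuk--Ulam theorem, and it yields a deterministic algorithm whose running time is linear in the size of the decomposition. The conjecture for general real matrices is not settled here.
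\end{abstract}
\maketitle

\section{Introduction}
\subsection{Subset selection without oversampling}
Let $B\in\R^{n\times m}$ have rank $n$. For $S\subseteq[m]:=\{1,\dots,m\}$, write $B_S$ for the sub-matrix formed by the columns in $S$, and write $B^\dagger$ for the pseudoinverse of $B$. Subset selection asks for a set $S$ of prescribed size $k$ for which $B_S^\dagger$ is not much larger than $B^\dagger$. When $k/n$ is a constant larger than $1$, the spectral norm bounds of Avron and Boutsidis \cite{AB} and of Xie and Xu \cite{XX} have the optimal order. We study the case $k=n$, which governs rank-revealing factorizations, empirical interpolation, and cross approximation.

\begin{problem}\label{prob}
Find the least $\Gamma$ such that every $B\in\R^{n\times m}$ of rank $n$ has an invertible $n\times n$ sub-matrix with
$\|B_S^{-1}\|_2^2\le\Gamma\,\|B^\dagger\|_2^2$.
\end{problem}

A sub-matrix of maximal volume gives $\Gamma\le n(m-n)+1$. Goreinov, Tyrtyshnikov, and Zamarashkin \cite{GTZ} conjectured in 1997 that $\Gamma\le m$. For $m=2n$ the two bounds differ by a factor of order $n$.

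\subsection{Our contribution}
We remove this factor for matrices built from pieces of bounded rank or corank. The rank of the whole matrix and the depth of the construction are unrestricted, and the pieces may have arbitrary real entries. For a subspace $V\subseteq\R^E$, call an index $e\in E$ \emph{proper} if the unit vector $\ve_e$ lies in neither $V$ nor $V^\perp$.

\begin{definition}\label{def:width}
A \emph{decomposition} of $B$ consists of a finite forest and, for each node $i$, a subspace $V_i\subseteq\R^{E_i}$ with $E_i\neq\emptyset$, called a \emph{piece}, with the following properties.
\begin{itemize}
\item[(a)] Adjacent pieces share exactly one index, which is proper in both. Other pairs of pieces share no index. The unshared indices are $1,\dots,m$, and are called \emph{columns}.
\item[(b)] The row space of $B$ is $\{v|_{[m]}: v|_{E_i}\in V_i\text{ for all }i\}$.
\end{itemize}
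Its \emph{width} is $\max_i\min(\dim V_i,\dim V_i^\perp)$. The width of $B$ is the least width of a decomposition. We root each tree at a piece that contains a column, and let $m_i$ be the number of columns in piece $i$ and its descendants.
\end{definition}

Every matrix has width at most $\min(n,m-n)$, since one may use a single piece. The gluing in (b) is the $2$-sum of matroid theory, and the natural decomposition is the one into $3$-connected components, series classes, and parallel classes \cite{CE}. Our main result is the following.

\begin{theorem}\label{main}
For every $w$ there is a constant $K_w$ with the following property. If $B\in\R^{n\times m}$ has rank $n$ and width at most $w$, then there is $S\subseteq[m]$ with $|S|=n$ and $BB^T\preceq K_w\,m\,B_SB_S^T$. In particular,
\[
\|B_S^{-1}\|_2^2\le K_w\,m\,\|B^\dagger\|_2^2 .
\]
\end{theorem}

When the complicated pieces are low in the tree, we also recover the conjectured constant.

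\begin{theorem}\label{sharp}
For every $w$ there are $x_0,D,\gamma>0$ with the following property. Let $0<\delta\le x_0$, and let $B\in\R^{n\times m}$ of rank $n$ have a decomposition of width at most $w$ in which $m_i\le\delta m$ whenever $\min(\dim V_i,\dim V_i^\perp)\ge3$. Then some $S$ with $|S|=n$ satisfies
\[
\|B_S^{-1}\|_2^2\le\big(1+m\exp(D\delta^\gamma)\big)\|B^\dagger\|_2^2 .
\]
\end{theorem}

These theorems fall short of the full conjecture. Their constants come from compactness and are not explicit, and they give nothing new for a generic matrix of large rank and corank.

\subsection{Related work}
\subsubsection{Lower bounds}
For every $0<n<m$, Nesterenko \cite{N1} constructed matrices with orthonormal rows, from weighted series--parallel graphs, in which every invertible $n\times n$ sub-matrix has $\|B_S^{-1}\|_2^2=m$. These matrices have width one. Hence the order in Theorem \ref{main} and the leading constant in Theorem \ref{sharp} cannot be improved.

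\subsubsection{Bounds for general matrices}
Volume maximization and its local versions give $n(m-n)+1$, up to the exchange tolerance \cite{GTZ,GE}. At $k=n$, the interlacing bound of \cite{XX} is $\big(\sqrt{(n+1)(m-n)}+\sqrt{n(m-n-1)}\big)^2$. The later refinements surveyed in \cite{Sun} also have order $n(m-n)$. Maximal volume does not suffice for Theorem \ref{main}. The matrix $B=[I\ \ \mathbf 1\mathbf 1^T]$ has width one and its first $n$ columns have maximal volume, but for them $\|B_S^{-1}B\|_2^2=n(m-n)+1$.

\subsubsection{Bounds for small rank}
Sengupta and Pautov \cite{SP} proved the conjecture for $n=2$. Sun \cite{Sun} proved a weighted form of that case by a Carath\'eodory reduction. We use his weighted theorem for Theorem \ref{sharp}, and we adapt his reduction in Section \ref{sec:reduce}. The conjecture is open for $3\le n\le m-3$; see \cite{Sun}.

\subsubsection{Complex matrices}
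Over $\mathbb C$, the constant $1$ already fails for $n=2$ \cite{N2}. Moreover, no bound $\Gamma=O(m)$ holds. This is recorded as Problem RA-18 in the collection \emph{Open Problems in NLA}, as reported in \cite{Sun}. A proof of the conjectured order must therefore use the real field.

\subsubsection{Length--width inequalities}
In a two-terminal network, the length of a shortest path times the capacity of a minimum cut is at most the sum over edges of length times capacity \cite{Duf,Leh}. Fulkerson \cite{Ful} extended this to the elementary vectors of a real subspace, measured in weighted $\ell_1$ norms. Lemma \ref{lw} gives the $\ell_p$ version, and we need $p=2$.

\subsection{Our techniques}
We give each index two weights and call their product its \emph{mass}. A subtree meets the rest of the matrix in one coordinate, so it can be replaced by a single index with suitable weights. We must show that the mass of this index is comparable to the total mass of the columns it replaces. A constant-factor loss at each piece would compound to a power of $m$, so we need an estimate that is exact to first order.

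The length--width inequality gives such an estimate when the masses entering a piece are small and comparable. This is the only step that uses the real field. In an unbalanced tree we need more: the error must be small relative to the \emph{lighter} masses, or it would accumulate along long paths. We obtain this by rescaling a sequence of counterexamples. In the limit the light indices split into two independent parts, and the length--width inequality applies to each. Semialgebraicity then turns the qualitative estimate into a power saving, which is summable over the tree.

\subsection{Organization}
Section 2 sets up the weighted problem and proves the length--width inequality. Section 3 proves Theorems \ref{main} and \ref{sharp}. Section 4 describes the algorithm.

\section{Preliminaries}
\subsection{Notations and basic facts}\label{sec:facts}
Let $V\subseteq\R^E$ be a subspace. A set $S\subseteq E$ is a \emph{basis} of $V$ if the restriction $V\to\R^S$ is bijective. The matrix $C^S$ is then defined by
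\[
v_e=\sum_{f\in S}C^S_{ef}v_f\qquad(v\in V,\ e\in E\setminus S).
\]
We use four standard facts.
\begin{itemize}
\item \textbf{Duality.} $E\setminus S$ is a basis of $V^\perp$, with matrix $-(C^S)^T$.
\item \textbf{Maximal volume.} By Cramer's rule, some basis has $|C^S_{ef}|\le1$ for all $e,f$.
\item \textbf{Continuity.} If a sequence of subspaces converges to $V$, then $S$ is eventually a basis of each, and the matrices $C^S$ converge.
\item \textbf{Pivoting.} If $C=C^S$ and $p=C_{ef}\ne0$, then $(S\setminus\{f\})\cup\{e\}$ is a basis, with matrix
\[
C'_{fe}=\frac1p,\quad C'_{fg}=-\frac{C_{eg}}p,\quad C'_{he}=\frac{C_{hf}}p,\quad C'_{hg}=C_{hg}-\frac{C_{hf}C_{eg}}p\qquad(h\ne e,\ g\ne f).
\]
\end{itemize}

A nonzero vector of $V$ is \emph{elementary} if its support is minimal under inclusion. Up to scaling there are finitely many such vectors. We say that $g$ \emph{conforms} to $z$ if $g_ez_e>0$ for all $e\in\supp g$. Every nonzero $z\in V$ is a sum of elementary vectors of $V$ that conform to $z$ \cite{Roc}.

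\subsection{Weights and masses}
Give each index $e$ a pair of positive weights $(a_e,b_e)$, with \emph{mass} $\mu_e:=a_eb_e$. For $S\subseteq E$ put
\begin{equation}\label{eq:q}
q_S(v):=\sum_{e\in S}\frac{v_e^2}{a_e}-\sum_{e\in E\setminus S}b_ev_e^2 .
\end{equation}
A basis $S$ is \emph{admissible} if $q_S\ge0$ on $V$, or equivalently if
\begin{equation}\label{eq:adm}
\big\|\big(\sqrt{b_ea_f}\,C^S_{ef}\big)_{e\notin S,\,f\in S}\big\|_2\le1 .
\end{equation}
Decreasing weights preserves admissibility. By duality, $S$ is admissible for $V$ if and only if $E\setminus S$ is admissible for $V^\perp$ with $a$ and $b$ interchanged. Rescaling a coordinate of $V$ by $\lambda$ amounts to replacing $(a_e,b_e)$ by $(\lambda^2a_e,\lambda^{-2}b_e)$, which leaves the mass unchanged.

\begin{definition}
Let $V\subseteq\R^{E\cup\{0\}}$, with weights on $E$ only, and let $q_S$ be as in \eqref{eq:q}. We say that $V$ \emph{simulates} the pair $(a,b)$ at $0$ if there are $S^+,S^-\subseteq E$ with $|S^+|=\dim V$ and $|S^-|=\dim V-1$ such that
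\begin{equation}\label{eq:sim}
q_{S^+}(v)\ge v_0^2/a,\qquad q_{S^-}(v)\ge-bv_0^2\qquad(v\in V).
\end{equation}
\end{definition}

\begin{lemma}\label{simulate}
Suppose that $0$ is proper, and that $V$ has an admissible basis for every choice of weights at $0$ with mass $1/\mu$. Then $V$ simulates a pair with $ab=\mu$.
\end{lemma}
\begin{proof}
For $t>0$ take $(a_0,b_0)=(t/\mu,1/t)$. An admissible basis that omits $0$ gives the first inequality of \eqref{eq:sim} with $a=t$. One that contains $0$ gives the second with $b=\mu/t$. The two sets of $t$ for which these inequalities can be satisfied are closed in $(0,\infty)$ and cover it.

The first set contains no small $t$, because $v_0$ does not vanish identically on $V$. The second contains no large $t$. Indeed, for each $S^-$ some nonzero $v\in V$ vanishes on $S^-$; it is not a multiple of $\ve_0$, so $q_{S^-}(v)<0$. Hence both sets are nonempty, and by connectedness they meet.
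\end{proof}

In a decomposition, the \emph{top index} of a non-root piece is the index it shares with its parent.

\begin{lemma}\label{glue}
Suppose that all indices of a decomposition of $B$ have weights, and that each column has weights $(1,\kappa)$. Suppose that every non-root piece simulates, at its top index, the weights of that index, and that every root piece has an admissible basis. Then there is $S\subseteq[m]$ with $|S|=n$ and $BB^T\preceq(1+1/\kappa)B_SB_S^T$.
\end{lemma}
\begin{proof}
Select an admissible basis in each root. Going down, select $S^+$ in a piece if its top index was selected in the parent, and $S^-$ otherwise. Let $S$ be the set of selected columns. Add the inequalities for all pieces. The terms belonging to shared indices cancel, so every $v$ in the row space of $B$ satisfies
\begin{equation}\label{eq:final}
\sum_{e\in S}v_e^2\ge\kappa\sum_{e\in[m]\setminus S}v_e^2 .
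\end{equation}
This gives the matrix inequality, and it shows that $|S|\ge n$.

Let $d$ be $\sum_i\dim V_i$ minus the number of edges of the forest. Each edge accounts either for one selected shared index or for one use of $S^-$, so $|S|=d$. The space $\{v: v|_{E_i}\in V_i\text{ for all }i\}$ has dimension at least $d$. A vector in it that vanishes on the columns vanishes everywhere, by induction from the leaves, since top indices are proper. Hence $n\ge d$.
\end{proof}

\subsection{A length--width inequality}
\begin{lemma}\label{lw}
Let $0$ be a proper index of $V\subseteq\R^{\{0,\dots,N\}}$, let $p\ge1$, and let $l_e,l'_e\ge0$ for $e\in[N]$. There are elementary vectors $x\in V$ and $y\in V^\perp$ with $x_0=y_0=1$ and
\[
\Big(\sum_{e=1}^Nl_e|x_e|^p\Big)\Big(\sum_{e=1}^Nl'_e|y_e|^p\Big)\le\sum_{e=1}^Nl_el'_e .
\]
\end{lemma}
\begin{proof}
There are finitely many candidates $x,y$, so we may assume $l_e,l'_e>0$. Let $\mathcal G$ and $\mathcal H$ be the sets of elementary unit vectors of $V$ and $V^\perp$. For a nonzero vector $g$ put
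\[
t_g(z):=\min_{e\in\supp g}\max(z_e/g_e,0).
\]
This function is continuous, is positive exactly when $g$ conforms to $z$, and satisfies $t_{-g}(-z)=t_g(z)$. For $z\in V$, $u\in V^\perp$, and $e\in[N]$, define
\[
\Phi_e(z):=\frac1{l'_e}\sum_{g\in\mathcal G}t_g(z)\sgn(g_e)|g_e|^p,\qquad
\Psi_e(u):=\frac1{l_e}\sum_{h\in\mathcal H}t_h(u)\sgn(h_e)|h_e|^p .
\]
By conformal decomposition, $\sgn\Phi_e(z)=\sgn z_e$ and $\sgn\Psi_e(u)=\sgn u_e$.

The map $(z,u)\mapsto\Phi(z)-\Psi(u)$ is continuous and odd, from the $(N+1)$-dimensional space $V\times V^\perp$ to $\R^N$. By the Borsuk--Ulam theorem it vanishes at some $(z,u)\ne(0,0)$. Then $z$ and $u$ have the same signs on $[N]$. Since $0$ is proper, both are nonzero.

Let $g\in\mathcal G$ conform to $z$. It is not a multiple of $\ve_0$, so $-g_0u_0=\sum_{e\ge1}g_eu_e>0$. Thus $g_0\ne0$ and $z_0u_0<0$. In the same way, $h_0\neq0$ for every $h\in\mathcal H$ that conforms to $u$.

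Choose $g$ and $h$ independently, with probabilities proportional to $t_g(z)|g_0|^p$ and $t_h(u)|h_0|^p$. Put $x=g/g_0$ and $y=h/h_0$. The numbers $x_ey_e$, $e\in[N]$, are all nonpositive, and their sum is $-1$. Therefore $\sum_{e\ge1}|x_ey_e|^p\le1$.

Put $\sigma_e:=|\Phi_e(z)|=|\Psi_e(u)|$. There are constants $\lambda,\lambda'>0$ such that $\mathbb E|x_e|^p=\lambda l'_e\sigma_e$ and $\mathbb E|y_e|^p=\lambda'l_e\sigma_e$ for all $e\in[N]$. By independence, $\lambda\lambda'\sum l_el'_e\sigma_e^2\le1$. The Cauchy--Schwarz inequality now gives
\[
\mathbb E\Big[\sum l_e|x_e|^p\cdot\sum l'_e|y_e|^p\Big]
=\lambda\lambda'\Big(\sum l_el'_e\sigma_e\Big)^2\le\sum l_el'_e .\qedhere
\]
\end{proof}

The lemma fails over $\mathbb C$. Take $V=\{(s,s+t,s+\omega t,s+\omega^2t)\}$ with $\omega=e^{2\pi i/3}$, $p=2$, and unit weights. The left side is always $6\cdot\frac23=4$, and the right side is $3$.

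\begin{corollary}\label{line}
Let $V\subseteq\R^{\{0,\dots,N\}}$ and $l_e\ge0$, and let $t,t'\ge0$ satisfy $tt'\ge\sum_{e\ge1}l_e^2$. There is a basis $S$ such that either
\[
0\notin S\ \text{ and }\ \sum_{f\in S}l_f(C^S_{0f})^2\le t,\qquad\text{or}\qquad
0\in S\ \text{ and }\ \sum_{e\notin S}l_e(C^S_{e0})^2\le t'.
\]
\end{corollary}
\begin{proof}
If $0$ is not proper, its row or column vanishes for every basis. Otherwise apply Lemma \ref{lw} with $p=2$ and $l'=l$. Then $\sum l_ex_e^2\le t'$ or $\sum l_ey_e^2\le t$.

In the first case, the only vectors of $V$ that vanish outside $\supp x$ are the multiples of $x$. So we can choose $\dim V-1$ independent coordinates outside $\supp x$. Together with $0$ they form a basis $S$, and $C^S_{e0}=x_e$. The second case follows by duality.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{sharp}}
Both theorems follow from an estimate for a single piece. We state it now and prove it in Sections \ref{sec:bounded} and \ref{sec:reduce}. The essential point is that $\mu_1$ has coefficient exactly $1$ in \eqref{eq:local}.

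\begin{theorem}\label{local}
For every $w$ there are $\theta_0\in(0,1]$ and $L,\gamma>0$ with the following property. Let $N\ge1$, and let $V\subseteq\R^{\{0,\dots,N\}}$ have dimension or codimension at most $w$. If $\theta:=\mu_1+\dots+\mu_N\le\theta_0$ and
\begin{equation}\label{eq:local}
\mu_0\Big(\mu_1+(1+L\theta^\gamma)\sum_{e\ge2}\mu_e\Big)\le1,
\end{equation}
then $V$ has an admissible basis.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Put $D:=2^\gamma L/(1-2^{-\gamma})$ and $\varphi(x):=x\exp(Dx^\gamma)$. Choose $x_0>0$ with $\exp(Dx_0^\gamma)\le2$ and $2x_0\le\theta_0$. Give every column the weights $(1,\kappa)$. Working up from the leaves, give the top index of each non-root piece a pair of weights that the piece simulates.

\emph{Claim. Suppose that $\kappa m_i\le x_0$. If piece $i$ is not a root, it simulates a pair of mass at most $\varphi(\kappa m_i)$. If it is a root, it has an admissible basis.}

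We argue by induction. Label the indices of the piece $0,\dots,N$, where $0$ is the top index, or a column in the case of a root. The case $N=0$ occurs only for a root and is trivial. For $e\ge1$, put $x_e:=\kappa$ if $e$ is a column, and $x_e:=\kappa m_j$ if $e$ is shared with the child $j$. Order the indices so that $x_1$ is largest, and put $x:=\sum x_e\le\kappa m_i$.

By induction, $\mu_e\le\varphi(x_e)\le2x_e$, so $\theta\le2x\le\theta_0$. For $e\ge2$ we have $x_e\le x/2$, and hence
\[
(1+L\theta^\gamma)\mu_e\le x_e\exp\big(2^\gamma Lx^\gamma+2^{-\gamma}Dx^\gamma\big)=x_e\exp(Dx^\gamma).
\]
Thus the bracket in \eqref{eq:local} is at most $\varphi(x)$. For a non-root piece, Theorem \ref{local} and Lemma \ref{simulate} prove the claim. For a root we have $\mu_0=\kappa\le1$ and $\varphi(x)\le1$, so Theorem \ref{local} applies directly.

If $\kappa\le x_0/m$, the claim covers every piece. Taking $\kappa=x_0/m$ in Lemma \ref{glue} proves the theorem with $K_w=1+1/x_0$.
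\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Sun \cite[Theorem 1.1]{Sun} proved the following. If $V$ is real and two-dimensional, and $\pi_e\in(0,1)$ satisfy $\sum\pi_e\le1$, then some basis $S$ has $\sum_{e\in S}v_e^2/\pi_e\ge\sum_ev_e^2$ on $V$. The same statement is immediate in dimensions $0$ and $1$. Rescale so that $b_e=1$, and take $\pi_e:=\mu_e/(1+\mu_e)$. By duality we obtain:
\begin{itemize}
\item[($*$)] A space of dimension or codimension at most $2$ has an admissible basis if $\sum_e\pi_e\le1$.
\end{itemize}

Now take $\kappa:=\exp(-D\delta^\gamma)/m$, so that every column has $\pi_e\le1/m$. We show by induction that each non-root piece simulates a pair with $\pi\le m_i/m$, and that each root has an admissible basis.

If $m_i\le\delta m$, this follows from the claim above, because $\kappa m_i\le\delta$ and $\varphi(\kappa m_i)\le m_i/m$. Otherwise ($*$) applies to the piece. For a root it gives an admissible basis. For a non-root piece, the indices other than the top index have $\sum\pi_e\le m_i/m<1$. So ($*$) allows $\pi_0=1-m_i/m$, that is, $\mu_0=(m-m_i)/m_i$. Lemma \ref{simulate} then gives a pair of mass $m_i/(m-m_i)$, for which $\pi=m_i/m$. Lemma \ref{glue} completes the proof.
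\end{proof}

\subsection{Pieces with a bounded number of indices}\label{sec:bounded}
Throughout, $\nu:=\mu_2+\dots+\mu_N$ and $\theta=\mu_1+\nu$.

\begin{lemma}\label{qual}
For every $N\ge1$ and $\epsilon>0$ there is $\vartheta>0$ such that every $V\subseteq\R^{\{0,\dots,N\}}$ with
\begin{equation}\label{eq:qual}
\theta\le\vartheta\qquad\text{and}\qquad\mu_0\big(\mu_1+(1+\epsilon)\nu\big)\le1
\end{equation}
has an admissible basis.
\end{lemma}
\begin{proof}
Suppose not, and take a sequence of counterexamples with $\theta\to0$. We suppress the index of the sequence and pass to subsequences freely. After increasing $\mu_0$, we may assume equality in the second condition of \eqref{eq:qual}. After rescaling, we may assume $a_e=b_e=\sqrt{\mu_e}$. The Frobenius norm dominates the spectral norm, so \eqref{eq:adm} gives
\begin{equation}\label{eq:F}
F(S):=\sum_{e\notin S,\ f\in S}\sqrt{\mu_e\mu_f}\,(C^S_{ef})^2>1\qquad\text{for every basis }S.
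\end{equation}
If $N=1$, a basis of maximal volume violates \eqref{eq:F}. So let $N\ge2$, and put $\eta:=\nu/\mu_1$.

\medskip\noindent\textbf{Case 1: $\eta$ is bounded away from $0$.}
Then $\mu_0\theta\le\rho$ for some constant $\rho<1$. We may assume that $V$ converges and that $\sqrt{\mu_0\mu_e}\to l_e$ for $e\ge1$. Thus $\sum l_e^2\le\rho$, while $\mu_e\mu_f\to0$ for $e,f\ge1$. Apply Corollary \ref{line} to the limit space with $t=t'=\sqrt\rho$. By continuity, the resulting basis has $\lim F(S)\le\sqrt\rho<1$. This contradicts \eqref{eq:F}.

\medskip\noindent\textbf{Case 2: $\eta\to0$.}
We may assume that $\sqrt{\mu_e/\nu}\to l_e$ for $e\ge2$, so $\sum_{e\ge2}l_e^2=1$. Since $\mu_1\to0$, we have, for $e,f\ge2$,
\begin{equation}\label{eq:sizes}
\begin{gathered}
\mu_0\mu_1=1-(1+\epsilon)\eta+O(\eta^2),\qquad \sqrt{\mu_0\mu_e}=\sqrt\eta\,(l_e+o(1)),\\
\sqrt{\mu_1\mu_e}=o(\sqrt\eta),\qquad\sqrt{\mu_e\mu_f}=o(\eta).
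\end{gathered}
\end{equation}
For a basis $S=\{1\}\cup I$ with complement $\{0\}\cup J$, write the equations of $V$ as
\begin{equation}\label{eq:tame}
v_0=sv_1+\eta^{1/4}\alpha^Tv_I,\qquad v_J=\eta^{1/4}\beta v_1+cv_I .
\end{equation}
Call $S$ \emph{tame} if the scalar $s$, the vectors $\alpha,\beta$, and the matrix $c$ stay bounded along the sequence. Put $P(S):=\sum_{f\in I}l_f\alpha_f^2$ and $Q(S):=\sum_{e\in J}l_e\beta_e^2$.

\smallskip\noindent\emph{Step 1. Every tame basis satisfies}
\begin{equation}\label{eq:step1}
|s|=1+O(\eta)\qquad\text{and}\qquad P(S)+Q(S)\ge1+\epsilon-o(1).
\end{equation}
By \eqref{eq:F} and \eqref{eq:sizes},
\[
\sqrt{\mu_0\mu_1}\,s^2>1-\eta\,(P(S)+o(1)).
\]
In particular $s^2\ge1-O(\eta)$. Pivot on the entry $s$, and apply \eqref{eq:F} to the basis $\{0\}\cup I$. This gives
\[
\sqrt{\mu_0\mu_1}\,s^{-2}>1-\eta\,(s^{-2}Q(S)+o(1)).
\]
Hence $s^2=1+O(\eta)$. Multiplying the two inequalities and using the expansion of $\mu_0\mu_1$ gives the second assertion.

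\smallskip\noindent\emph{Step 2. A tame basis exists.}
Take a basis of maximal volume, which we may assume to be the same set along the sequence. All coefficients in $F$ tend to zero, except $\sqrt{\mu_0\mu_1}\le1$. By \eqref{eq:F}, the basis contains exactly one of $0$ and $1$, and the entry joining them tends to $1$ in absolute value. After pivoting on that entry if necessary, we have a basis $S=\{1\}\cup I$, not containing $0$, with $C^S$ bounded.

Suppose that $|\alpha_f|=\|\alpha\|_\infty\to\infty$, and pivot on $p=C^S_{0f}=\eta^{1/4}\alpha_f$. The new basis contains both $0$ and $1$. The entries in these two columns are $O(1/|p|)$, since $p=O(1)$. All other entries are bounded, by the maximality of $|\alpha_f|$. So the new basis has $F=O(\sqrt\eta/p^2)+o(1)\to0$, which is impossible. Thus $\alpha$ is bounded. Interchanging rows and columns, the same argument shows that $\beta$ is bounded.

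We fix this tame basis $S$. We may assume that $s,\alpha,\beta,c$ converge, to $\bar s=\pm1$, $\bar\alpha$, $\bar\beta$, $\bar c$.

\smallskip\noindent\emph{Step 3. The limit splits.}
Let $I'\subseteq I$ and $J'\subseteq J$ be such that $\bar c_{J'I'}$ is invertible. Solving \eqref{eq:tame} for $v_{I'}$ shows that $(S\setminus I')\cup J'$ is a tame basis, with corner entry
\[
s'=s-\sqrt\eta\,\alpha_{I'}^T(c_{J'I'})^{-1}\beta_{J'} .
\]
Here $s'-s\to0$, so \eqref{eq:step1} gives $s'-s=O(\eta)$. Therefore
\begin{equation}\label{eq:zero}
\bar\alpha_{I'}^T(\bar c_{J'I'})^{-1}\bar\beta_{J'}=0 .
\end{equation}

Consider the bipartite graph on $I\cup J$ whose edges are the nonzero entries of $\bar c$. Suppose that it has a path from $\supp\bar\alpha$ to $\supp\bar\beta$, and let $f_1,e_1,\dots,f_k,e_k$ be a shortest one. Take $I'=\{f_1,\dots,f_k\}$ and $J'=\{e_1,\dots,e_k\}$. Then $\bar c_{J'I'}$ is upper bidiagonal, with nonzero entries on both diagonals, so the $(f_1,e_k)$ entry of its inverse is nonzero. Also $\bar\alpha_{I'}$ has support $\{f_1\}$ and $\bar\beta_{J'}$ has support $\{e_k\}$. This contradicts \eqref{eq:zero}.

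Hence there is a partition $\{2,\dots,N\}=E_\alpha\cup E_\beta$ with no edges between the parts, such that $\supp\bar\alpha\subseteq E_\alpha$ and $\supp\bar\beta\subseteq E_\beta$. Define
\begin{align*}
U_\alpha&:=\{v\in\R^{\{0\}\cup E_\alpha}:\ v_0=\bar\alpha^Tv_I,\ \ v_e=(\bar cv_I)_e\text{ for }e\in J\cap E_\alpha\},\\
U_\beta&:=\{v\in\R^{\{1\}\cup E_\beta}:\ v_e=\bar\beta_ev_1+(\bar cv_I)_e\text{ for }e\in J\cap E_\beta\}.
\end{align*}
By the splitting, each definition involves only the available coordinates. Put $W_\alpha:=\sum_{e\in E_\alpha}l_e^2$ and $W_\beta:=\sum_{e\in E_\beta}l_e^2$, so that $W_\alpha+W_\beta=1$. Fix $\tau$ with $1/(1+\epsilon)<\tau<1$.

\smallskip\noindent\emph{Step 4. There are bases $T_\alpha\not\ni0$ of $U_\alpha$ and $T_\beta\ni1$ of $U_\beta$ with}
\begin{equation}\label{eq:step4}
\sum_fl_f\big(C^{T_\alpha}_{0f}\big)^2\le W_\alpha/\tau,\qquad
\sum_el_e\big(C^{T_\beta}_{e1}\big)^2\le W_\beta/\tau .
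\end{equation}
If $T_\alpha$ does not exist, Corollary \ref{line} gives a basis $T\ni0$ of $U_\alpha$ with $\sum l_e(C^T_{e0})^2\le\tau$. Multiply coordinates $0$ and $1$ of $V$ by $\eta^{-1/4}$. By \eqref{eq:tame}, the rescaled spaces converge to the space
\[
v_0=\bar sv_1+\bar\alpha^Tv_I,\qquad v_J=\bar cv_I .
\]
The set $S':=\{1\}\cup T\cup(I\cap E_\beta)$ is a basis of this space, and column $0$ of its matrix is column $0$ of $C^T$, padded with zeros. Undoing the rescaling multiplies columns $0$ and $1$ by $\eta^{-1/4}$. By continuity and \eqref{eq:sizes}, $\lim F(S')\le\tau<1$, a contradiction.

If $T_\beta$ does not exist, Corollary \ref{line} gives a basis $T\not\ni1$ of $U_\beta$ with $\sum l_f(C^T_{1f})^2\le\tau$. This time multiply coordinates $0$ and $1$ of $V$ by $\eta^{1/4}$. The rescaled spaces converge to the space
\[
v_0=\bar sv_1,\qquad v_J=\bar\beta v_1+\bar cv_I .
\]
The set $S':=T\cup(I\cap E_\alpha)$ is a basis of this space, and row $0$ of its matrix is, up to sign, row $1$ of $C^T$ padded with zeros. Undoing the rescaling multiplies rows $0$ and $1$ by $\eta^{-1/4}$. Again $\lim F(S')\le\tau$, a contradiction.

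\smallskip\noindent\emph{Step 5. Conclusion.}
Put $S^*:=T_\alpha\cup T_\beta=\{1\}\cup I^*$. The set $I^*$ is a basis of the subspace $\{v_J=\bar cv_I\}$ of $\R^{\{2,\dots,N\}}$. So either $I^*=I$, or $\bar c_{J'I'}$ is invertible for $I'=I\setminus I^*$ and $J'=I^*\setminus I$. By Step 3, $S^*$ is tame.

The vector $\alpha^*$ of $S^*$ is determined by the identity $(\alpha^*)^Tv_{I^*}=\alpha^Tv_I$ on $\{v_J=cv_I\}$. The vector $\beta^*$ consists of the remaining coordinates of the solution of $v_J=\beta+cv_I$, $v_{I^*}=0$. Hence $\alpha^*$ and $\beta^*$ converge to the row and the column in \eqref{eq:step4}, padded with zeros. It follows that
\[
\lim\big(P(S^*)+Q(S^*)\big)\le(W_\alpha+W_\beta)/\tau<1+\epsilon .
\]
This contradicts \eqref{eq:step1}.
\end{proof}

\subsection{Proof of Theorem \ref{local}}\label{sec:reduce}
We first make Lemma \ref{qual} quantitative.

\begin{lemma}\label{quant}
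For every $N_0$ there are $c_0\in(0,1]$ and $A\ge1$ such that Lemma \ref{qual} holds with $\vartheta=c_0\epsilon^A$ for all $N\le N_0$ and $0<\epsilon\le1$.
\end{lemma}
\begin{proof}
Fix $N$, and let $\vartheta^*(\epsilon)$ be the supremum of the valid thresholds in $(0,1]$. This function is nondecreasing, and it is positive by Lemma \ref{qual}. If we represent $V$ by its orthogonal projection, the validity of a threshold is a first-order statement over the real field. By the Tarski--Seidenberg theorem, $\vartheta^*$ is semialgebraic. A semialgebraic function of one variable grows at most polynomially at infinity \cite[Section 2.6]{BCR}. Applied to $t\mapsto1/\vartheta^*(1/t)$, this bounds $\vartheta^*(\epsilon)$ below by a power of $\epsilon$ near $0$. Monotonicity extends the bound to $(0,1]$, with a smaller constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Take $c_0,A$ from Lemma \ref{quant} with $N_0:=1+w(w+1)/2$. Put $\theta_0:=c_0/2$, $\gamma:=1/A$, and $L:=3(2/c_0)^\gamma$. By duality we may assume $\dim V\le w$.

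Quadratic forms on $V$ form a space of dimension at most $w(w+1)/2$. Hence there are numbers $b'_e\ge0$, $e\ge2$, at most $w(w+1)/2$ of them nonzero, such that
\begin{equation}\label{eq:cara}
\sum_{e\ge2}b'_ev_e^2=\sum_{e\ge2}b_ev_e^2\quad(v\in V),\qquad\sum_{e\ge2}a_eb'_e\le\nu .
\end{equation}
To see this, start from $b'=b$. While the support is too large, take a linear dependence among the corresponding forms $v_e^2$. Move $b'$ along it, in a direction that does not increase $\sum a_eb'_e$, until a coefficient vanishes.

Let $V'$ be the restriction of $V$ to $E':=\{0,1\}\cup\supp b'$. By \eqref{eq:cara} the restriction is injective, so every basis of $V'$ is a basis of $V$. Keep the weights at $0$ and $1$. Give $e\in\supp b'$ the weights $(a'_e,b'_e)$, where $1/a'_e:=1/a_e-b'_e$. This is positive because $a_eb'_e\le\theta\le1/2$. For $S\subseteq E'$, the terms with $e\ge2$ in the new form $q'_S$ add up to
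\[
\sum_{e\in S,\ e\ge2}\frac{v_e^2}{a_e}-\sum_{e\ge2}b_ev_e^2 .
\]
Thus $q'_S\le q_S$, and it suffices to find an admissible basis of $V'$.

The new masses are $a_eb'_e/(1-a_eb'_e)$. Their sum $\nu'$ is at most $\nu/(1-\theta)\le(1+2\theta)\nu$. Put $\epsilon:=(2\theta/c_0)^\gamma$, so that $2\theta\le\epsilon\le1$. Then
\[
\mu_1+\nu'\le2\theta=c_0\epsilon^A,\qquad(1+\epsilon)\nu'\le(1+3\epsilon)\nu=(1+L\theta^\gamma)\nu .
\]
By \eqref{eq:local}, Lemma \ref{quant} applies to $V'$.
\end{proof}

\section{A deterministic selection algorithm}
Topology and compactness were used only to show that a bounded search succeeds. The selection itself is a dynamic program. We assume that a decomposition of width at most $w$ is given, with each piece specified by at most $w$ vectors spanning $V_i$ or $V_i^\perp$.

\medskip\noindent\textbf{Algorithm 1.}
\begin{enumerate}
\item Set $\kappa:=1/m$.
\item Give each column the weights $(1,\kappa)$, and visit the pieces from the leaves up. In each piece, label the indices as in the proof of Theorem \ref{main}, and perform the reduction \eqref{eq:cara} on $V_i$ or on $V_i^\perp$. The \emph{candidates} are the bases of the reduced space or, in the dual case, their complements in $E_i$.
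\item In a non-root piece, find the candidate $S^+\not\ni0$ with the least $a$ in \eqref{eq:sim}, and the candidate $S^-\cup\{0\}$ with the least $b$. Give the top index the weights $(a,b)$. In a root, find an admissible candidate.
\item If one of these searches fails, halve $\kappa$ and return to Step 2. Otherwise select from the roots down, as in Lemma \ref{glue}, and output $S$.
\end{enumerate}

\begin{theorem}
Algorithm 1 outputs a set $S$ with $|S|=n$ and $\|B_S^{-1}\|_2^2\le2K_w\,m\,\|B^\dagger\|_2^2$. It uses $O_w(\sum_i|E_i|)$ arithmetic operations and comparisons.
\end{theorem}
\begin{proof}
The reduction \eqref{eq:cara} does not depend on the weights at index $0$. So the admissible bases found in the proof of Theorem \ref{local} are always candidates, and the proof of Lemma \ref{simulate} can be restricted to candidates. By the claim in the proof of Theorem \ref{main}, every search succeeds once $\kappa\le x_0/m$. The algorithm therefore stops after $O_w(1)$ rounds, with $\kappa\ge x_0/(2m)$. Lemma \ref{glue} gives the bound.

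Each elimination in \eqref{eq:cara} needs only $w(w+1)/2+1$ of the forms, so the reduction costs $O_w(|E_i|)$. There are $O_w(1)$ candidates. For each of them the matrix in \eqref{eq:adm} has at most $w$ rows or at most $w$ columns. Admissibility, and the extreme value of the weight at $0$, can thus be computed from a Gram matrix of order at most $w$ by Schur complements, in $O_w(|E_i|)$ operations.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} H. Avron and C. Boutsidis, Faster subset selection for matrices and applications, \emph{SIAM J. Matrix Anal. Appl.} 34 (2013), 1464--1499.
\bibitem{BCR} J. Bochnak, M. Coste, and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.
\bibitem{CE} W. H. Cunningham and J. Edmonds, A combinatorial decomposition theory, \emph{Canad. J. Math.} 32 (1980), 734--765.
\bibitem{Duf} R. J. Duffin, The extremal length of a network, \emph{J. Math. Anal. Appl.} 5 (1962), 200--215.
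\bibitem{Ful} D. R. Fulkerson, Networks, frames, blocking systems, RAND Memorandum RM-5368-PR, 1967.
\bibitem{GTZ} S. A. Goreinov, E. E. Tyrtyshnikov, and N. L. Zamarashkin, A theory of pseudoskeleton approximations, \emph{Linear Algebra Appl.} 261 (1997), 1--21.
\bibitem{GE} M. Gu and S. C. Eisenstat, Efficient algorithms for computing a strong rank-revealing QR factorization, \emph{SIAM J. Sci. Comput.} 17 (1996), 848--869.
\bibitem{Leh} A. Lehman, On the width-length inequality, \emph{Math. Programming} 17 (1979), 403--417.
\bibitem{N1} Y. Nesterenko, About subspaces the most deviating from the coordinate ones, arXiv:2511.02387.
\bibitem{N2} Y. Nesterenko, Submatrices with the best-bounded inverses: an asymptotically tight upper bound for $\mathbb C^{n\times2}$, arXiv:2604.24087.
\bibitem{Roc} R. T. Rockafellar, The elementary vectors of a subspace of $R^N$, in \emph{Combinatorial Mathematics and its Applications}, Univ. North Carolina Press, 1969, 104--127.
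\bibitem{SP} R. Sengupta and M. Pautov, On the submatrices with the best-bounded inverses, arXiv:2604.05944.
\bibitem{Sun} B. Sun, Selecting $2\times2$ submatrices with optimally bounded inverses, arXiv:2611.34506.
\bibitem{XX} J. Xie and Z. Xu, Subset selection for matrices with fixed blocks, arXiv:1903.06350.
\end{thebibliography}
\end{document}
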